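\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bj}{{\bf j}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title{A joint quenched limit theorem for the local times\\ of recurrent random walks on $\Z^2$}
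\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z^1,\ldots,Z^m$ be recurrent, truly two-dimensional random walks on $\Z^2$, which may be correlated with each
other and with a further random walk $Y$. We show that, for almost every $Y$, their local times at the origin, divided
by their means and conditioned on $Y$, converge jointly to independent exponential random variables, unless one of the
walks is determined by $Y$ or is a linear image of another. No moment assumption is needed. This extends the quenched
limit theorem of G\"artner and Sun and solves the open problem posed in their paper. We also bound the rate of
convergence, and we prove a central limit theorem which shows that the bound is attained.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Taylor \cite{ET60} showed that the number of returns of a simple random walk on $\Z^2$ in its first $t$
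steps, divided by $\log t$, is asymptotically exponential. To describe the extensions of this result, we fix some
terminology. All random walks start at the origin, and run either in discrete time or in continuous time with a finite
jump rate. For a walk $Z$ on $\Z^2$, we let $L_t(Z)=\sum_{s=0}^t\delta_0(Z_s)$ in the first case and
$L_t(Z)=\int_0^t\delta_0(Z_s)ds$ in the second. We call $Z$ {\it planar} if it is not confined to a line. If $Z$ is planar
and recurrent, then $\E L_t(Z)$ is slowly varying, and $L_t(Z)/\E L_t(Z)$ converges to a mean 1 exponential random
variable by the theorem of Darling and Kac \cite{DK57}. G\"artner and Sun \cite{GS09} proved that, under a variance
assumption, the limit survives when part of the randomness is frozen.

\begin{teo}\label{T:GS}{\bf[G\"artner--Sun]}
Suppose that $X$ and $Y$ are independent centered random walks on $\Z^2$ with finite variance, and that $X$, $Y$ and
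$X-Y$ are irreducible. For almost every $Y$, the conditional law of $L_t(X-Y)/\E L_t(X-Y)$ given $Y$ converges, together
with all its moments, to the mean 1 exponential law.
\end{teo}

They asked whether, for $k$ independent such walks $Y^1,\ldots,Y^k$, the vector
\be\label{open}
\frac1{\log t}\big(L_t(X),\,L_t(X-Y^1),\,\ldots,\,L_t(X-Y^k)\big)
\ee
conditioned on $Y^1,\ldots,Y^k$ almost surely converges in law to a vector of independent exponential random variables.
The objective of this paper is to determine exactly when such a joint quenched limit theorem holds for recurrent planar
walks.

Let $(Y,Z^1,\ldots,Z^m)$ be a random walk on $\Z^d\times(\Z^2)^m$. Its components need not be independent, and
$Y\equiv0$ is allowed. We write
$$
L^a_t=L_t(Z^a),\qquad G^a_t=\E L^a_t,\qquad \E_Y[\,\cdot\,]=\E[\,\cdot\,|\,Y].
$$
For $\bk=(k_1,\ldots,k_m)\in\N_0^m$, let $L_t^\bk=\prod_a(L^a_t)^{k_a}$, $G_t^\bk=\prod_a(G^a_t)^{k_a}$ and
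$\bk!=\prod_ak_a!$.

\begin{teo}\label{T:main}{\bf[Joint quenched exponential law]}
Let $Z^1,\ldots,Z^m$ be planar and recurrent. The conditional law of $(L^a_t/G^a_t)_{1\le a\le m}$ given $Y$ converges
almost surely to the law of $m$ independent mean 1 exponential random variables if and only if
\begin{itemize}
\item[\rm(i)] no $Z^a$ is almost surely a function of the path $Y$, and
\item[\rm(ii)] there are no $a\ne b$ and $2\times2$ matrix $A$ such that $Z^b=AZ^a$ almost surely.
\end{itemize}
In that case, almost surely, $\E_YL_t^\bk/G_t^\bk\to\bk!$ as $t\to\infty$ for every $\bk\in\N_0^m$.
\end{teo}

\begin{cor}\label{C:coll}{\bf[Collision local times]}
Let $S^0,\ldots,S^h$ be independent random walks on $\Z^2$, at most one of which is deterministic, and let
$F\subset\{0,\ldots,h\}$. Consider all pairs $i<j$ such that $S^i-S^j$ is planar and recurrent, and at least one of
$S^i,S^j$ is a non-deterministic walk with index outside $F$. Almost surely, conditioned on $(S^i)_{i\in F}$, the
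corresponding variables $L_t(S^i-S^j)/\E L_t(S^i-S^j)$ converge jointly, with all mixed moments, to independent mean 1
exponential random variables.
\end{cor}

Indeed, (i) clearly holds with $Y=(S^i)_{i\in F}$. If $S^i-S^j=A(S^k-S^l)$ for two different pairs, then $A$ is
invertible. Each walk occurring in only one of the pairs is then a function of the other walks, and hence deterministic.
There are at least two such walks, so (ii) holds.

For centered planar walks with finite variance, $\E L_t$ is asymptotic to a constant multiple of $\log t$. Taking the
walks $0,X,Y^1,\ldots,Y^k$ and conditioning on all but $X$, we thus get an affirmative answer to the question about
(\ref{open}).

\head{Remark.} Theorem \ref{T:main} strengthens Theorem \ref{T:GS} already for $m=1$: for independent $X$ and $Y$, the
quenched exponential law holds as soon as $X-Y$ is planar and recurrent and $X$ is not deterministic. The walk $X$ may
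move along a single line, and the variances may be infinite. For example, symmetric steps with
$\P(Z_1=x)\asymp\Vert x\Vert^{-4}$ give $\E L_t(Z)\asymp\log\log t$. In particular, the $G^a_t$ may grow at very
different speeds. Recurrence only says that the local times are unbounded.
\medskip

The proof also gives a rate. For laws on $\R$, let $d_W$ be the Wasserstein distance, that is, the $L^1$ distance between
the distribution functions.

\begin{teo}\label{T:rate}{\bf[Rate of convergence]}
Let $Z^1,\ldots,Z^m$ be planar and recurrent, and assume {\rm(i)} and {\rm(ii)}. Let $\mu^a_t$ be the conditional law of
$L^a_t/G^a_t$ given $Y$. There are constants $C_\bk$ and $C$ such that, for all $t\ge1$,
\be\label{rate}
\E\left|\frac{\E_YL_t^\bk}{G_t^\bk}-\bk!\right|\le\frac{C_\bk}{\sqrt{\min_aG^a_t}},
\qquad\qquad
\E\,d_W\big(\mu^a_t,{\rm Exp}(1)\big)\le\frac{C}{\sqrt{G^a_t}}.
\ee
\end{teo}

\begin{teo}\label{T:clt}{\bf[Gaussian fluctuations]}
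Let $X$ and $Y$ be independent irreducible centered discrete time random walks on $\Z^2$ with finite covariance matrices
$Q_X$ and $Q_Y$. Assume that $X$ is aperiodic, or that $X$ and $Y$ have the same law. Put $L_n=L_n(X-Y)$, $G_n=\E L_n$,
$\Theta=(Q_X+Q_Y)^{-1}Q_Y$ and
$$
\sigma^2=2\int_0^1\Big(\det({\rm Id}-x\Theta^2)^{-1/2}-1\Big)\frac{dx}x\in(0,\infty).
$$
Then, jointly in $k\in\N$, and with $B$ a standard Brownian motion,
\be\label{clt}
\sqrt{\log n}\left(\frac{\E_YL_n^k}{k!\,G_n^k}-1\right)\ \Longrightarrow\ \sigma\int_0^1(1+v+\cdots+v^{k-1})\,dB_v .
\ee
Moreover, $\Var(\E_YL_n^k)\asymp(\log n)^{2k-1}$ as $n\to\infty$.
\end{teo}

\noindent{\bf Remark.} By Fatou's lemma, and since $d_W$ dominates the difference of the means, both bounds in
(\ref{rate}) have the exact order for these walks. The variance bound in \cite{GS09} was
$o((\log n)^{2k-1+\epsilon})$. If $X$ and $Y$ have the same law, then $\sigma^2=2\log(4/3)$, whatever that law is.
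\bigskip

The conditional law of $L_t(X-Y)$ governs the parabolic Anderson model with one moving catalyst and the random walk
pinning model; see \cite{GS09} and Birkner and Sun \cite{BS10}. Apart from \cite{GS09}, the result closest to ours is
due to Lygkonis and Zygouras \cite{LZ24}. They proved Corollary \ref{C:coll} for simple random walks without
conditioning, and they also obtained convergence of exponential moments. Applied to two replicas, their theorem gives a
conditional statement for simple random walks, but only in probability, and it does not include the constant walk in
(\ref{open}). Brownian analogues go back to Yor \cite{Y91} and Knight \cite{K93}. Still without conditioning, Liu
\cite{L26} treats a growing number of simple random walks, Nakajima and Noda \cite{NN26} identify the scaling limit of
the collision measure of two finite variance walks, and Pek\"oz and R\"ollin \cite{PR11} give error bounds in the
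Erd\H{o}s--Taylor theorem.

The proof in \cite{GS09} rests on a gradient estimate derived from the local central limit theorem, which is not
available in our generality. We use instead that $Z_n$ is a symmetric function of the steps, in the spirit of the
maximal correlation inequality of Dembo, Kagan and Shepp \cite{DKS01}. We do not treat exponential moments, and we leave
open the corresponding extension of \cite{LZ24}.

\head{Open Problem:} Under (i) and (ii), does $\E_Y\exp(\sum_a\beta_aL^a_t/G^a_t)$ converge almost surely to
$\prod_a(1-\beta_a)^{-1}$ whenever all $\beta_a<1$?

\section{Preliminary Lemmas}\label{S2}

In this section we prove Lemmas \ref{L:near}--\ref{L:slln}, on which Section \ref{S3} is based. Until the last part of
Section \ref{S3}, time is discrete, the $Z^a$ are planar and recurrent, and (i) and (ii) hold. The constants
$c,C\in(0,\infty)$ may depend on the step distribution and on the order of the moment considered.

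Let $\zeta_i=(\omega_i,\xi^1_i,\ldots,\xi^m_i)$, $i\ge1$, be the i.i.d.\ steps of $(Y,Z^1,\ldots,Z^m)$, and let $\theta$
be the shift of this sequence. For later use, we allow $\omega_i$ to take values in any Polish space, and we identify
$Y$ with $(\omega_i)_{i\ge1}$. By (i), $\xi^a_1$ is not a function of $\omega_1$. Put
$$
\cF_s=\sigma(Y,\zeta_1,\ldots,\zeta_s),\quad \cY_s=\sigma(\omega_1,\ldots,\omega_s),\quad
I^a_s=\delta_0(Z^a_s),\quad u^a_s=\E I^a_s,\quad D^a_t=\E_YL^a_t-G^a_t .
$$
We write $L^a(s,t]=\sum_{s<r\le t}I^a_r$, and likewise for other intervals. The index $a$ is dropped when only one walk is
involved. Note that $1\le G_t\uparrow\infty$ and
\be\label{basic}
u_s\le\frac C{s+1},\qquad G_t-G_s\le C\log\frac{t+1}{s+1}\quad(s\le t),\qquad \E L_t^k\le k!\,G_t^k .
\ee
The first bound is contained in (\ref{conc}) below, and it implies the second. The third follows from the Markov property
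after ordering the $k$ times.

\begin{lem}\label{L:near}
For $a\ne b$ and $s\ge1$, we have $\E\big[I^a_s\,L^b(s,5s]\big]\le C(u^a_s+e^{-cs})$.
\end{lem}

\begin{lem}\label{L:max}
Let $Z$ be one of the walks $Z^a$.

{\rm(a)} For $s\ge0$, let $\chi_s$ be a function of $\zeta_1,\ldots,\zeta_{4s}$ which is symmetric in
$\zeta_1,\ldots,\zeta_s$ and satisfies $0\le\chi_s\le I_s$. Then
$$
\E\max_{t\le n}\Big|\sum_{s\le t}(\E_Y\chi_s-\E\chi_s)\Big|^2\le CG_n .
$$
In particular, $\E\max_{t\le n}D_t^2\le CG_n$.

{\rm(b)} We have $\E V_n^2\le CG_n$, where
$$
V_n=\max_{k\ge0}\,\max_{t\le n}\Big|\E\big[L[2^{k+1},t]\,\big|\,\cF_{2^k}\big]-\E L[2^{k+1},t]\Big| .
$$
\end{lem}

\begin{lem}\label{L:slln}
Let $k\ge1$ and $\gamma\ge0$. If $(U_n)$ is a non-negative non-decreasing random sequence with
$\E|U_n-\gamma G_n^k|\le CG_n^{k-1/2}$, then $U_n/G_n^k\to\gamma$ almost surely.
\end{lem}

To prove Lemma \ref{L:near}, we use two classical tools. The first is the extraction of a Bernoulli part, see McDonald
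\cite{M80}; Weber \cite{W11} used it for a related correlation inequality. For a random walk $S$, let $H(S)$ be the group
generated by the differences of points in the support of $S_1$.

\begin{lem}\label{L:bern}
Let $v_1,\ldots,v_q\in H(S)$, and let $\beta_N$ be the law of $\sum_iB_iv_i$, where the $B_i$ are independent
${\rm Bin}(N,1/2)$ variables. There are $c,C$ such that, for all integers $n\ge0$ and $0\le N\le cn$, the law of $S_n$
equals $\mu*\beta_N+\rho$ for non-negative measures $\mu,\rho$, where $\rho$ has mass at most $Ce^{-cn}$.
\end{lem}

\noindent{\bf Proof.} Each $v_i$ is a difference of two points in the support of some $S_{\ell_i}$. With
$\ell=\sum_i\ell_i$, the law of $S_\ell$ can thus be written as $\alpha\,\delta_y*\beta_1+(1-\alpha)\nu$, for some
$\alpha>0$, some point $y$ and some probability measure $\nu$. Expand its $\lfloor n/\ell\rfloor$-th convolution power.
For small $c$, the terms with fewer than $cn$ factors $\beta_1$ have exponentially small total mass. \qed

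If $Z$ is planar and recurrent, then $H(Z)$ has rank two. Otherwise some non-zero linear form would be constant on the
support of $Z_1$, and $Z$ would be confined to a line or never return. Lemma \ref{L:bern}, applied to two independent
vectors or to one vector not parallel to a given $v\ne0$, therefore yields
\be\label{conc}
\sup_x\P(Z_n=x)\le\frac C{n+1},\qquad\qquad \sup_x\P(Z_n\in x+\R v)\le\frac{C}{\sqrt{n+1}}.
\ee
Next, let $(Z,Z')$ be a random walk on $\Z^2\times\Z^2$ such that $Z'$ is planar and recurrent, and $(0,v)\in H(Z,Z')$ for
some $v\ne0$. Then, for $1\le s\le t$ and $x,x'\in\Z^2$,
\be\label{two}
\P(Z_s=x,\ Z'_t=x')\le\frac{C\,\P(Z_s=x)}{\sqrt{s(t-s+1)}}+Ce^{-cs}.
\ee
To see this, apply Lemma \ref{L:bern} at time $s$ to the vector $(0,v)$, with $N=\lfloor cs\rfloor$. We have
$\mu(\{x\}\times\Z^2)\le\P(Z_s=x)$. Also, if $B$ is ${\rm Bin}(N,1/2)$ and independent of $Z'$, then
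$\P(Bv+Z'_{t-s}=y)\le Cs^{-1/2}\,\P(Z'_{t-s}\in y+\R v)$ for every $y$. Now use (\ref{conc}).

The second tool is the following identity; see Feller \cite[Section XVIII.3]{F71}.

\begin{teo}\label{T:SB}{\bf[Spitzer--Baxter]}
Let $W$ be a discrete time random walk on $\R$, and let $\tau=\inf\{j:W_j>0\}$. For $0<z<1$ and $\lambda\ge0$,
$$
-\log\Big(1-\E\big[z^\tau e^{-\lambda W_\tau};\tau<\infty\big]\Big)=\sum_{j\ge1}\frac{z^j}j\,\E\big[e^{-\lambda W_j};W_j>0\big].
$$
\end{teo}

Subtract the identity for $\lambda=2$ from the one for $\lambda=1$. Since $1-wy^2\le2(1-wy)$ for $w,y\in[0,1]$, we get
$\sum_jj^{-1}z^j\,\E[e^{-W_j}-e^{-2W_j};W_j>0]\le\log2$. Letting $z\uparrow1$ gives, with an absolute constant,
\be\label{harm}
\sum_{j\ge1}\frac1j\,\P\big(\tfrac12\le W_j\le\tfrac32\big)\le C .
\ee

\head{Proof of Lemma \ref{L:near}.} If $H(Z^a,Z^b)$ contains a vector $(0,v)$ with $v\ne0$, sum (\ref{two}) over
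$s<t\le5s$.

Otherwise $H(Z^a,Z^b)$ is the graph of a homomorphism on the rank two group $H(Z^a)$. Hence $\xi^b_1=A\xi^a_1+w$ almost
surely, for some matrix $A$ and vector $w$, and $w\ne0$ by (ii). With $x=-sw$, the Markov property gives
$$
\E\big[I^a_s\,L^b(s,5s]\big]=u^a_s\sum_{j=1}^{4s}\P(Z^b_j=x).
$$
Fix independent $v_1,v_2\in H(Z^b)$, and apply Lemma \ref{L:bern} to $Z^b_j$ with $N=\lfloor cj\rfloor$. We take $c$,
independently of $s$, so small that the support $\Sigma$ of $\beta_N$ has diameter at most $\Vert x\Vert/2$ for all
$j\le4s$. Then $\mu*\beta_N(\{x\})\le Cj^{-1}\mu(x-\Sigma)$ and $\mu(x-\Sigma)\le\mu*\beta_N(x-\Sigma+\Sigma)$. Therefore
$$
\P(Z^b_j=x)\le\frac Cj\,\P\big(\Vert Z^b_j-x\Vert\le\Vert x\Vert/2\big)+Ce^{-cj}.
$$
The sum over $j$ is bounded, by (\ref{harm}) with $W_j=\langle Z^b_j,x\rangle/\Vert x\Vert^2$. \qed

To prove Lemma \ref{L:max}, we use the following elementary variant of the inequality in \cite{DKS01}.

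\begin{lem}\label{L:sym}
Let $F$ be a square integrable function of $(\zeta_i)_{i\ge1}$ which is symmetric in $\zeta_1,\ldots,\zeta_r$. For
$1\le s\le r$,
$$
\big\Vert\E[F|\cF_s]-\E_YF\big\Vert_2^2\le\frac{2s}r\Vert F\Vert_2^2,\qquad\qquad
\big\Vert\E[F|\cY_s]-\E F\big\Vert_2^2\le\frac{2s}r\Vert F\Vert_2^2 .
$$
\end{lem}

\noindent{\bf Proof.} For $1\le j\le\lfloor r/s\rfloor$, consider the space of square integrable functions $f$ of $Y$ and
$(\zeta_i)_{(j-1)s<i\le js}$ with $\E_Yf=0$. These spaces are mutually orthogonal, because the $\zeta_i$ are independent
given $Y$. By symmetry, the projections of $F$ onto them have equal norms, and the first projection is
$\E[F|\cF_s]-\E_YF$. Since $\lfloor r/s\rfloor\ge r/(2s)$, Bessel's inequality gives the first bound. For the second, use
the spaces of centered functions of $(\omega_i)_{(j-1)s<i\le js}$. \qed

\head{Proof of Lemma \ref{L:max}.} We may assume $n\ge2$. Below, $l$ ranges over $1\le l\le\log_2n$. Let
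$$
A_l=L[2^l,2^{l+1}),\qquad F_l=\E[A_l|\cF_{2^{l-1}}],\qquad \alpha_l=\Vert F_l\Vert_2 .
$$
Then $F_l$ is symmetric in the first $r=2^{l-1}$ steps. We first show that
\be\label{alpha}
\sum_l\alpha_l^2\le CG_n .
\ee
Let $(\xi'_i)$ be a conditionally independent copy of $(\xi_i)$ given $Y$. Since $\xi_1$ is not a function of $\omega_1$,
there are $x\ne y$ such that $(x,x)$ and $(x,y)$ both lie in the support of $(\xi_1,\xi_1')$. So (\ref{two}) applies to the
walk with steps $(\xi_i,\xi'_i)$. Let $Z'$ follow $Z$ up to time $r$ and use the steps $\xi'_i$ afterwards. Conditioning
on $Z_r$, we obtain
$$
\alpha_l^2\le2\sum_{2r\le s\le t<4r}\P(Z_s=0,\ Z'_t=0)
\le C\sum_{2r\le s\le t<4r}\Big(\frac{u_s}{\sqrt{r(t-s+1)}}+e^{-cr}\Big)\le C\,\E A_l+Cr^2e^{-cr}.
$$
Together with (\ref{basic}), this proves (\ref{alpha}).

For (a), we follow the proof of McLeish's maximal inequality \cite{M75}. Let
$\tilde F_l=\sum_{2^l\le s<2^{l+1}}\E[\chi_s|\cF_{2^{l-1}}]$ and $f_l=\E_Y\tilde F_l$. Then $0\le\tilde F_l\le F_l$, and
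$\tilde F_l$ is symmetric in the first $2^{l-1}$ steps. Let $\cH_k=\cY_{2^k}$ for $k\ge0$, and let $\cH_k$ be trivial for
$k<0$. Since $f_l$ is $\cH_{l+3}$-measurable,
$$
f_l-\E f_l=\sum_{j\ge-3}d_{l,j},\qquad d_{l,j}=\E[\tilde F_l|\cH_{l-j}]-\E[\tilde F_l|\cH_{l-j-1}].
$$
We have $\Vert d_{l,j}\Vert_2\le C2^{-j/2}\alpha_l$, by Lemma \ref{L:sym} if $j\ge1$ and trivially otherwise. For fixed $j$,
the $d_{l,j}$ are martingale differences in $l$. By Doob's inequality and (\ref{alpha}),
$$
\Big\Vert\max_k\Big|\sum_{l\le k}(f_l-\E f_l)\Big|\,\Big\Vert_2\le C\sum_{j\ge-3}2^{-j/2}\Big(\sum_l\alpha_l^2\Big)^{1/2}\le C\sqrt{G_n}.
$$
An incomplete last block contributes at most $\max_l(f_l+\E f_l)$, whose second moment is at most $4\sum_l\alpha_l^2$.
The times $s=0,1$ contribute at most $2$. This proves (a).

For (b), let $\Phi_k=\sum_{l>k}\big|\E[A_l|\cF_{2^k}]-\E_YA_l\big|$. Lemma \ref{L:sym}, applied to $F_l$, gives
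$\Vert\Phi_k\Vert_2\le2\sum_{l>k}2^{(k-l)/2}\alpha_l$. Hence $\sum_k\Vert\Phi_k\Vert_2^2\le C\sum_l\alpha_l^2$ by Young's
inequality. For an incomplete block, note that $0\le A'\le A_l$ implies
$$
\big|\E[A'|\cF_{2^k}]-\E_YA'\big|\le\big|\E[A_l|\cF_{2^k}]-\E_YA_l\big|+2\E_YA_l .
$$
Therefore $V_n\le\max_k\Phi_k+2\max_l\E_YA_l+2\max_{t\le n}|D_t|$. By (\ref{alpha}) and (a), each of these terms has
second moment at most $CG_n$. \qed

\head{Proof of Lemma \ref{L:slln}.} We use a subsequence and monotonicity, as in \cite{GS09}. Let $n_j$ be the first $n$
with $G_n\ge j^4$, so that $G_{n_j}\le j^4+1$. Then $\sum_j\E|U_{n_j}/G_{n_j}^k-\gamma|<\infty$, which gives almost sure
convergence along $(n_j)$. Since $U$ and $G$ are non-decreasing and $G_{n_{j+1}}/G_{n_j}\to1$, the whole sequence
converges. \qed

\section{Proof of Theorems \ref{T:main} and \ref{T:rate}}\label{S3}

If (i) fails, then the conditional law of some $L^a_t$ is a point mass for every $t$. If (ii) fails, then $A$ is
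invertible because $Z^b$ is planar, and so $L^a=L^b$. Both conditions are therefore necessary, and we assume them from
now on.

The idea is the following. At a typical zero $s$ of $Z^a$, the conditional mean number of later zeros of $Z^b$ up to time
$t$ is close to $G^b_t$ if $b=a$, and close to $G^b_t-G^b_s$ if $b\ne a$. We first quantify this, and deduce the two
bounds in (\ref{rate}). We then prove almost sure convergence, and finally pass to continuous time.

Let $e_a$ be the $a$-th unit vector of $\N_0^m$, and let $M_\bk(t)=\E_YL_t^\bk$. By (\ref{basic}) and H\"older's
inequality, $\E M_\bk(4t)\le CG_t^\bk$. We use the conventions $L^a_{-1}=G^a_{-1}=0$ and $0^0=1$.

\head{Conditional mean number of later zeros.} For $0\le s\le t$ and $\bj\in\N_0^m$, define
$$
\Gamma^b_{s,t}=\E\big[L^b(s,t]\,\big|\,\cF_s\big],\qquad
\epsilon^{ab}_{s,t}=\Gamma^b_{s,t}-G^b_t+1_{\{a\ne b\}}G^b_s,\qquad
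\cE^{ab}_\bj(t)=\E_Y\sum_{s\le t}L^\bj_{s-1}I^a_s\,|\epsilon^{ab}_{s,t}| .
$$

First let $a=b$, and put $R^a_t=\E_Y\sum_{s\le t}I^a_s(\epsilon^{aa}_{s,t})^2$. On $\{Z_s=0\}$ we have
$\Gamma_{s,t}=G_{t-s}-1+D_{t-s}\circ\theta^s$, and $D_{t-s}\circ\theta^s$ is independent of $I_s$. By Lemma
\ref{L:max}(a) and (\ref{basic}),
\be\label{R}
\E R_t\le C\sum_{s\le t}u_s\Big(G_t+\log^2\frac{t+1}{t-s+1}\Big)\le CG_t^2 .
\ee
Here we used that the logarithm is bounded for $s\le t/2$, that $u_s\le C/(t+1)$ for $s>t/2$, and that
$\sum_{j=1}^{t+1}\log^2((t+1)/j)\le C(t+1)$. By the Cauchy--Schwarz inequality,
\be\label{Eaa}
\cE^{aa}_\bj(t)\le\big(M_{2\bj+e_a}(t)\,R^a_t\big)^{1/2}.
\ee

Now let $a\ne b$, so that $\epsilon^{ab}_{s,t}=\Gamma^b_{s,t}-\E L^b(s,t]$. Take the least $k\ge0$ with $2^k\ge s$, and
split $(s,t]$ at $2^{k+1}$. The times before $2^{k+1}$ lie in $(s,4s]\cup\{1\}$, and $\E L^b(s,4s]\le C$. For the
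remaining times, condition first on $\cF_{2^k}$. This gives
$$
|\epsilon^{ab}_{s,t}|\le\E\big[L^b(s,4s]+C+V^b_t\,\big|\,\cF_s\big].
$$
Put $N^{ab}_t=\sum_{s\le t}I^a_sL^b(s,4s]$. Then $N^{ab}_t\le L^a_tL^b_{4t}$, and $\E N^{ab}_t\le CG^a_t$ by Lemma
\ref{L:near}. Since $L^\bj_{s-1}I^a_s$ is $\cF_s$-measurable,
\begin{align}
\cE^{ab}_\bj(t)&\le\E_Y\big[L_t^\bj N^{ab}_t\big]+\E_Y\big[L_t^{\bj+e_a}(C+V^b_t)\big]\nonumber\\
&\le\big(M_{2\bj+e_a+e_b}(4t)\,\E_YN^{ab}_t\big)^{1/2}+\big(M_{2\bj+2e_a}(t)\,\E_Y[(C+V^b_t)^2]\big)^{1/2}.\label{Eab}
\end{align}
Take expectations in (\ref{Eaa}) and (\ref{Eab}), and use (\ref{R}) and Lemma \ref{L:max}(b). For all $a,b$, equal or not,
we obtain
\be\label{Emean}
\E\,\cE^{ab}_\bj(t)\le C\,G_t^{\bj+e_a+e_b}\,(G^b_t)^{-1/2}.
\ee

\head{Recursion for the mixed moments.} For $\bk\ne0$, call a random sequence $(r_t)_{t\ge0}$ {\it $\bk$-negligible} if
\be\label{negl}
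\E|r_t|\le C\,G_t^\bk\sum_{a:\,k_a\ge1}(G^a_t)^{-1/2}\qquad\text{for all }t.
\ee
The right side is non-decreasing in $t$. With (\ref{Emean}) and Lemma \ref{L:max}(a), this gives the following four
properties, which are all that the recursion will use.
\begin{itemize}
\item[(N1)] A sequence bounded in absolute value by a linear combination of absolute values of $\bk$-negligible
sequences is $\bk$-negligible.
\item[(N2)] If $r_t$ is $\bk$-negligible, then $G^b_tr_t$ and $\sum_{s=1}^tu^b_sr_{s-1}$ are $(\bk+e_b)$-negligible.
\item[(N3)] $G_t^\bj$ and $M_\bj(t)$ are $(\bj+e_b)$-negligible.
\item[(N4)] $D^b_t$ is $e_b$-negligible, and $\cE^{ab}_\bj(t)$ is $(\bj+e_a+e_b)$-negligible.
\end{itemize}
Extend each $G^a$ to $[-1,\infty)$ by linear interpolation, and define
$$
J_{\bk,b}(t)=\E_Y\sum_{s\le t}L^\bk_{s-1}I^b_s,\qquad\qquad K_{\bk,b}(t)=\int_{-1}^tG_s^\bk\,dG^b_s .
$$
We show by induction on $\sum_ak_a$ that
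\be\label{claim}
J_{\bk,b}-(\bk+e_b)!\,K_{\bk,b}\quad\text{is $(\bk+e_b)$-negligible for every $b$.}
\ee
For $\bk=0$ the difference is $D^b$. Let $\bk\ne0$. Below, terms with a factor $k_a=0$ are omitted. Expand
$L_s^\bk-L_{s-1}^\bk$ by the binomial theorem, using $L^a_s=L^a_{s-1}+I^a_s$, and sum over $s\le t$. Since all
$L^a_t\ge1$, each term of degree at least two in $(I^a_s)_a$ is at most $CL_t^{\bk-e_a-e_{a'}}I^{a'}_s$ for some $a,a'$ with
$e_a+e_{a'}\le\bk$. Hence
\be\label{binom}
0\le L_t^\bk-\sum_ak_a\sum_{s\le t}L_{s-1}^{\bk-e_a}I^a_s\le C\sum_ak_aL_t^{\bk-e_a}.
\ee
Write $\approx$ for equality up to a $(\bk+e_b)$-negligible sequence. Insert (\ref{binom}) into the definition of
$J_{\bk,b}$, use (N3), and interchange the sums. Then condition on $\cF_s$ and use (N4). We get
\begin{align*}
J_{\bk,b}(t)&\approx\sum_ak_a\,\E_Y\sum_{s\le t}L_{s-1}^{\bk-e_a}I^a_s\,L^b(s,t]\\
&\approx k_bG^b_t\,J_{\bk-e_b,b}(t)+\sum_{r=1}^tu^b_r\sum_{a\ne b}k_aJ_{\bk-e_a,a}(r-1)\\
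&\approx\bk!\,\Big(k_bG^b_t\,K_{\bk-e_b,b}(t)+\int_{-1}^t\sum_{a\ne b}k_aK_{\bk-e_a,a}(r)\,dG^b_r\Big).
\end{align*}
In the last step we used the induction hypothesis and (N2), and we replaced a sum by an integral. This replacement costs
at most $CG_t^\bk$, because $u^b_r\le1$, each $K_{\bk-e_a,a}$ is non-decreasing, and
\be\label{product}
\sum_ak_aK_{\bk-e_a,a}(t)=G_t^\bk .
\ee
The last bracket vanishes at $t=-1$, and by (\ref{product}) its differential is $(k_b+1)G_t^\bk\,dG^b_t$. So it equals
$(k_b+1)K_{\bk,b}(t)$, which proves (\ref{claim}). Combining (\ref{binom}), (\ref{claim}) and (\ref{product}), we conclude
that
\be\label{concl}
M_\bk(t)-\bk!\,G_t^\bk\quad\text{is $\bk$-negligible for every }\bk\ne0 .
\ee
This gives the first bound in (\ref{rate}).

\head{The Wasserstein bound.} Fix one walk and a time $t$, and write $G=G_t$, $q=G/(G+1)$ and $\cE=\cE^{aa}_0(t)$. Let
$T_j=\E_Y(L_t-j)^+$, and let $P_j=\P(L_t\ge j|Y)=T_{j-1}-T_j$. Conditioning at the $j$-th zero of $Z$ gives
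$T_j=GP_j+\delta_j$ for $j\ge1$, with $\sum_j|\delta_j|\le\cE$. Equivalently,
$$
P_j=\frac{T_{j-1}-\delta_j}{G+1},\qquad\qquad T_j=qT_{j-1}+(1-q)\delta_j .
$$
Since $T_0=G+D_t$, we have $\sum_{j\ge0}|T_j-Gq^j|\le(G+1)|D_t|+\cE$, and therefore
$$
\sum_{j\ge1}|P_j-q^j|\le|D_t|+2\cE/G .
$$
The left side is the Wasserstein distance between the conditional law of $L_t$ and the law of
$\lfloor\eta/\log(1+1/G)\rfloor$, where $\eta$ is a mean 1 exponential variable. This integer part differs from $G\eta$
by at most $1+\eta$. Thus
$$
d_W\big(\mu_t,{\rm Exp}(1)\big)\le(|D_t|+2)/G+2\cE/G^2 .
$$
The second bound in (\ref{rate}) follows from Lemma \ref{L:max}(a) and (\ref{Emean}).

\head{Almost sure convergence.} The subsequence argument cannot be applied directly to $M_\bk$: the subsequence has to
follow the fastest of the $G^a$, while (\ref{rate}) decays only with the slowest. Instead we run the recursion a second
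time, with (\ref{negl}) replaced by the requirement that $r_t=o(G_t^\bk)$ almost surely. Each application of Lemma
\ref{L:slln} will involve only one of the $G^a$.

Properties (N1) and (N2) are clear for the new notion. By (\ref{concl}) with $\bk=ke_a$ and Lemma \ref{L:slln}, we have
$\E_Y[(L^a_t)^k]/(G^a_t)^k\to k!$ almost surely, for all $a$ and $k$. Hence $D^a_t=o(G^a_t)$, and
$M_\bj(4t)=O(G_t^\bj)$ by H\"older's inequality, which gives (N3). In view of (\ref{Eaa}) and (\ref{Eab}), property (N4)
will follow once we show that almost surely
\be\label{three}
\E_Y[(V^b_t)^2]=o\big((G^b_t)^2\big),\qquad R^a_t=o\big((G^a_t)^3\big),\qquad \E_YN^{ab}_t=o(G^a_tG^b_t)\quad(a\ne b).
\ee
The first statement follows from Lemmas \ref{L:max}(b) and \ref{L:slln}, because $V^b_t$ is non-decreasing.

For the second, let $U^{(i)}_t=\E_Y\sum_{s\le t}I_s(\Gamma_{s,t})^i$ for $i=0,1,2$. These sequences are non-decreasing.
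We have $U^{(0)}_t=G_t+D_t$ and
$$
|U^{(1)}_t-G_tU^{(0)}_t|\le(U^{(0)}_tR_t)^{1/2},\qquad |U^{(2)}_t-G_t^2U^{(0)}_t|\le2G_t(U^{(0)}_tR_t)^{1/2}+R_t .
$$
By (\ref{R}), Lemma \ref{L:max}(a) and Lemma \ref{L:slln}, $U^{(i)}_t/G_t^{i+1}\to1$ almost surely. Hence
$R_t=U^{(2)}_t-2G_tU^{(1)}_t+G_t^2U^{(0)}_t=o(G_t^3)$.

For the third, let $\chi_s=I^a_s1_{\{L^b(s,4s]>0\}}$. By the strong Markov property at the first zero of $Z^b$ after
time $s$, and by Lemma \ref{L:near},
$$
G^b_s\,\E\chi_s\le\E\big[I^a_sL^b(s,5s]\big]\le C(u^a_s+e^{-cs}).
$$
Since $G^b_s\to\infty$, it follows that $\sum_{s\le t}\E\chi_s=o(G^a_t)$. Lemma \ref{L:max}(a) applies to $\chi_s$, and
Lemma \ref{L:slln} with $k=1$ and $\gamma=0$ applies to the running maximum appearing there. So
$\E_Y\sum_{s\le t}\chi_s=o(G^a_t)$ almost surely. Finally, $N^{ab}_t\le L^b_{4t}\sum_{s\le t}\chi_s$ and
$\sum_{s\le t}\chi_s\le L^a_t$, so that
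$$
(\E_YN^{ab}_t)^2\le M_{e_a+2e_b}(4t)\ \E_Y\sum_{s\le t}\chi_s=o\big((G^a_tG^b_t)^2\big).
$$
This proves (\ref{three}). Now (\ref{concl}) holds in the new sense, that is, $M_\bk(t)/G_t^\bk\to\bk!$ almost surely for
all $\bk$. A product of exponential laws is determined by its mixed moments, so Theorem \ref{T:main} follows in discrete
time.

\head{Continuous time random walks.} Take $\omega_i=(Y_{i-1+s}-Y_{i-1})_{0\le s\le1}$ and $\xi^a_i=Z^a_i-Z^a_{i-1}$. The
skeletons $(Z^a_n)_{n\in\N_0}$ are planar and recurrent. They satisfy (ii), because a compound Poisson process which
vanishes almost surely at time $1$ has no jumps. They also satisfy (i). Indeed, $Z^a$ has independent increments given
$Y$, so if it is conditionally deterministic at integer times, then it is so at all times. Both theorems therefore hold
for the skeletons.

Fix one walk. Let $\hat L_t$ be the local time of its skeleton at time $\lfloor t\rfloor$, and let
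$\hat G_t=\E\hat L_t$. Let $0=\tau_0<\tau_1<\cdots$ be the zeros of the skeleton, and let
$\eta_j=L_{\tau_j}-L_{\tau_{j-1}}$. The $\eta_j$ are i.i.d., with mean $\bar\eta>0$. They have exponential tails, because
whenever $Z$ is at the origin, it stays there until the next integer time with probability bounded below. Moreover,
$$
\sum_{j<\hat L_t}\eta_j\le L_t\le\sum_{j\le\hat L_t}\eta_j ,
$$
and $\hat L_t=\min\{j:\tau_j>t\}$ is a stopping time for the sequence of excursions. Wald's identities give
$\Vert L_t-\bar\eta\hat L_t\Vert_2\le C\hat G_t^{1/2}$. Hence $G_t\sim\bar\eta\hat G_t$, and
$\Vert L_t/G_t-\hat L_t/\hat G_t\Vert_2\le CG_t^{-1/2}$ for $t\ge1$. Since $L_t/G_t$ and $\hat L_t/\hat G_t$ have bounded
moments of every order, (\ref{rate}) carries over.

By the strong law of large numbers, the ratio $\varrho_t=(L_t/G_t)/(\hat L_t/\hat G_t)$ tends to $1$ almost surely. Also
$\sup_{t\ge1}\varrho_t\le C\sup_nn^{-1}\sum_{j\le n}\eta_j$, which has all moments by Doob's inequality for reverse
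martingales. By dominated convergence, $\E_Y[(\prod_a(\varrho^a_t)^{k_a}-1)^2]\to0$ almost surely. The Cauchy--Schwarz
inequality now transfers the almost sure convergence of the mixed moments from the skeletons to the walks. \qed

\section{Proof of Theorem \ref{T:clt}}\label{S4}

The results of Section \ref{S2} apply with $m=1$ and $Z=X-Y$. Let $p_s(x)=\P(X_s=x)$ and $H=H(X)$. Under either
assumption of the theorem, $X_s-Y_s\in H$ for all $s$. Let $g$ be the centered Gaussian density with covariance $Q_X$,
multiplied by the index $[\Z^2:H]$. By the local central limit theorem \cite[Chapter 2]{LL10},
$sp_s(x)-g(x/\sqrt s)\to0$ uniformly over the coset of $H$ containing $X_s$. Hence
$$
su_s\to c_0:=\frac{[\Z^2:H]}{2\pi\sqrt{\det(Q_X+Q_Y)}},\qquad G_n\sim c_0\lambda,\qquad\text{where }\lambda=\log n .
$$
The characteristic function of $X_1$ has modulus at most $e^{-c\delta^2}$ at distance $\delta$ from the annihilator of
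$H$. Fourier inversion therefore gives
\be\label{grad}
|p_s(x)-p_s(y)|\le C\Vert x-y\Vert s^{-3/2}\qquad\text{if }x-y\in H.
\ee
Put $d_s=p_s(Y_s)-u_s$, so that $D_t=\sum_{s\le t}d_s$ and $|d_s|\le C/(s+1)$. By Lemma \ref{L:sym},
\be\label{cov}
|\Cov(\phi(Y_s),\psi(Y_t))|\le\sqrt{2s/t}\,\Vert\phi\Vert_\infty\Vert\psi\Vert_\infty\qquad(1\le s\le t),
\ee
and consequently
\be\label{incr}
\Vert D_t-D_s\Vert_2^2\le C\sum_{s<r\le t}\frac1{r+1}.
\ee
We first express the conditional moments as weighted sums of the $d_s$, and then prove a central limit theorem for such
sums. We write $O_p(x)$ for a random variable with $L^p$ norm at most $Cx$.

\head{Linearization of the conditional moments.} Let $\nu_1(t)=p_t(Y_t)$ and
$\nu_{k+1}(t)=\sum_{s<t}\nu_k(s)p_{t-s}(Y_t-Y_s)$. By the Markov property and induction on $k$,
\be\label{nu}
\Sigma_k(t):=\E_Y\binom{L_t}k=\sum_{s\le t}\nu_k(s),\qquad\qquad 0\le\nu_k(s)\le\frac{C\lambda^{k-1}}{s+1}\quad(s\le n).
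\ee
We have $\Sigma_{k+1}(n)=\sum_{s\le n}\nu_k(s)\Gamma_s$, with $\Gamma_s=\sum_{s<r\le n}p_{r-s}(Y_r-Y_s)$. Let
$1\le s\le n/2$. The terms of $\Gamma_s$ with $r\le2s$ sum to $G_s-1+D_s\circ\theta^s$. For $r>2s$, the identity
$p_r(Y_r)=\E_Y\,p_{r-s}(Y_r-X_s)$ and (\ref{grad}) give
$$
|p_{r-s}(Y_r-Y_s)-p_r(Y_r)|\le C(\Vert Y_s\Vert+\sqrt s)\,r^{-3/2}.
$$
Since $\sum_{s<r\le2s}p_r(Y_r)\le C$, we obtain
$$
\Gamma_s=G_n+(D_n-D_s)+D_s\circ\theta^s+O_2(1).
$$
The variable $\nu_k(s)\,(D_s\circ\theta^s)$ is $\cY_{2s}$-measurable, is centered given $\cY_s$, and is
$O_2(\lambda^{k-1/2}/s)$. The variables with indices $s$ and $s'\ge2s$ are thus orthogonal, and the sum over
$1\le s\le n/2$ is $O_2(\lambda^k)$. The remaining indices, $s=0$ and $s>n/2$, carry $\nu_k$-mass at most $C\lambda^{k-1}$,
while $\Gamma_s$, $G_n$ and $|D_n-D_s|$ are at most $C\lambda$. With $\Delta_k(t)=\Sigma_k(t)-G_t^k$, we conclude that
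\be\label{rec}
\Delta_{k+1}(n)=G_n\Delta_k(n)+\sum_{s\le n}\nu_k(s)(D_n-D_s)+O_2(\lambda^k).
\ee
Since $\Delta_1=D$, induction using (\ref{incr}) and (\ref{nu}) yields
\be\label{L2}
\Vert\Delta_k(t)\Vert_2\le C\lambda^{k-1/2}\qquad(t\le n).
\ee

Next we replace $\nu_k(s)$ in (\ref{rec}) by $G_s^k-G_{s-1}^k$. The difference $\kappa_s=\Delta_k(s)-\Delta_k(s-1)$
satisfies $|\kappa_s|\le C\lambda^{k-1}/(s+1)$. Choose integers $-1=t_0<\cdots<t_J=n$, with $J\le C\sqrt\lambda$, such that
$\sum_{t_{j-1}<s\le t_j}(s+1)^{-1}\le C\sqrt\lambda$ for each $j$. By summation by parts, (\ref{incr}) and (\ref{L2}),
$$
\sum_{s\le n}\kappa_s(D_n-D_s)=\sum_{j=1}^{J-1}\Delta_k(t_j)(D_{t_{j+1}}-D_{t_j})
+\sum_{j=1}^J\ \sum_{t_{j-1}<s\le t_j}\kappa_s(D_{t_j}-D_s)=O_1(\lambda^{k+1/4}).
$$
Also $\sum_{s\le n}(G_s^k-G_{s-1}^k)(D_n-D_s)=\sum_{s\le n}G_{s-1}^kd_s$, which differs from $\sum_{s\le n}G_s^kd_s$ by at
most $C\lambda^{k-1}$. Iterating (\ref{rec}) now gives
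\be\label{lin}
\frac{\Delta_k(n)}{G_n^k}=\frac1{G_n}\sum_{s\le n}w_k(G_s/G_n)\,d_s+O_1(\lambda^{-3/4}),\qquad w_k(v)=1+v+\cdots+v^{k-1}.
\ee

\head{Central limit theorem for weighted sums.} Let $w$ be a non-zero polynomial, and put $a_s=w(G_s/G_n)$. We claim that
\be\label{wclt}
\lambda^{-1/2}\sum_{s=1}^na_sd_s\ \Longrightarrow\ N\Big(0,\ c_0^2\sigma^2\int_0^1w(v)^2dv\Big).
\ee
Let $\gamma_s=g(Y_s/\sqrt s)$. By the local central limit theorem and (\ref{cov}), replacing $d_s$ by
$(\gamma_s-\E\gamma_s)/s$ changes the sum by a centered variable of variance $o(\lambda)$.

Suppose that $s\to\infty$ and $s/t\to x\in(0,1]$. By the central limit theorem, $\E[\gamma_s\gamma_t]$ tends to
$[\Z^2:H]^2$ times the value at $0$ of the centered Gaussian density on $\R^4$ whose covariance has diagonal blocks
$Q_X+Q_Y$ and off-diagonal blocks $\sqrt x\,Q_Y$. This limit equals $c_0^2\det({\rm Id}-x\Theta^2)^{-1/2}$. The
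eigenvalues of $\Theta$ lie in $(0,1)$, so $0<\sigma^2<\infty$. By (\ref{cov}) and dominated convergence,
$$
2\sum_{t>s}t^{-1}\Cov(\gamma_s,\gamma_t)\to c_0^2\sigma^2\qquad(s\to\infty).
$$
Using (\ref{cov}) again, together with $|a_t-a_s|\le C\lambda^{-1}\log(t/s)$, we find
$$
\Var\Big(\sum_{s=1}^n\frac{a_s\gamma_s}s\Big)=2\sum_{s=1}^n\frac{a_s^2}s\sum_{t>s}\frac{\Cov(\gamma_s,\gamma_t)}t+O(1)
\sim\lambda\,c_0^2\sigma^2\int_0^1w(v)^2dv .
$$

For $\delta\in(0,1)$, let $\gamma^\delta_s=g((Y_s-Y_{\lfloor\delta s\rfloor})/\sqrt s)$ and $h_s=\gamma_s-\gamma_s^\delta$.
As $g$ is Lipschitz, $\Vert h_s\Vert_2\le C\sqrt\delta$. For $s\le t$, setting the first $s$ steps of $Y$ to zero changes
$h_t$ by $O_2(\sqrt{s/t})$ and makes it independent of $h_s$. Hence $|\Cov(h_s,h_t)|\le C\sqrt{\delta s/t}$, and
$\Var(\sum_sa_sh_s/s)\le C\sqrt\delta\,\lambda$, with $C$ independent of $\delta$.

The sums of $a_s\gamma^\delta_s/s$ over dyadic blocks are uniformly bounded, and their range of dependence is bounded in
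terms of $\delta$. For small $\delta$, the variance of their total is at least a constant times the number of blocks. The
standardized row sums of such an array are asymptotically normal \cite{B73}. Letting $n\to\infty$ and then
$\delta\downarrow0$ proves (\ref{wclt}).

Finally, (\ref{nu}) gives $|\E_YL_n^k-k!\,\Sigma_k(n)|\le C\lambda^{k-1}$. So (\ref{clt}) follows from (\ref{lin}),
(\ref{wclt}) and the Cram\'er--Wold device. The upper bound on $\Var(\E_YL_n^k)$ follows from (\ref{L2}), and the lower
bound from (\ref{clt}) and Fatou's lemma. \qed

\end{document}
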